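\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[Non-vanishing of spin networks]{Non-vanishing of $\SU(2)$-spin networks \\
with arbitrary colours}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We determine which classical spin networks have positive spectral radius. Some
multiple of an admissible colouring of a trivalent graph has non-zero evaluation
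if and only if the colours on every edge cut satisfy the polygon inequalities.
We give the corresponding criterion for networks twisted by any
$\SU(2)$-connection, and for symplectic networks of any rank. The evaluations
are the moments of a rational function, and the proof studies the fibration
defined by this function along the strata of a compactification.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Gamma$ be a finite trivalent graph, possibly with loops and multiple edges.
Let $E$ be its set of edges and $H$ its set of half-edges. An \emph{angle} is a
pair of distinct half-edges at the same vertex. Given a colouring
$\gamma:E\to\ZZ_{\geq0}$, we write $\gamma_h$ for the colour of the edge
containing $h\in H$. The colouring is \emph{admissible} if
 $$
 a_{hk}=\tfrac12(\gamma_h+\gamma_k-\gamma_l)\in\ZZ_{\geq 0}
 $$
whenever $h,k,l$ are the three half-edges at a vertex. The pair
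$(\Gamma,\gamma)$ is then called a classical spin network \cite{penrose}.

Order the two half-edges of each angle, and of each edge $e=(h,h')$. A
\emph{connection} $\psi$ assigns to $e$ a matrix $\psi_e\in\SL(2,\CC)$, regarded
as the parallel transport from $h$ to $h'$. Take a variable $z_h\in\CC^2$ for
each $h\in H$, and write $[z,w]=z_1w_2-z_2w_1$. The \emph{evaluation} of the
network is the number
 \begin{equation}\label{eqn:eval}
 \langle\Gamma,\gamma,\psi\rangle=
 \Bigg(\prod_{e=(h,h')}\frac{[\partial_{z_h},\partial_{z_{h'}}]^{\gamma_e}}{\gamma_e!}\Bigg)
 \Bigg(\prod_{\text{angles }(h,k)}\frac{[z_h,z_k]^{a_{hk}}}{a_{hk}!}\Bigg)^{\psi},
 \end{equation}
where the superscript means that $z_{h'}$ is replaced by $\psi_ez_{h'}$ for every
edge $e=(h,h')$. We omit $\psi$ when all $\psi_e=\Id$. Up to a sign,
$\langle\Gamma,\gamma\rangle$ is the integer called the standard evaluation in
\cite{gv}, and up to normalization these numbers include all the $3nj$-symbols.
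The \emph{spectral radius} is
 $$
 \rho(\Gamma,\gamma,\psi)=\limsup_{n\to\infty}|\langle\Gamma,n\gamma,\psi\rangle|^{1/n}.
 $$

The behaviour of $\langle\Gamma,n\gamma\rangle$ for large $n$ was first studied
for the tetrahedron, where the formula of Ponzano and Regge was proved by Roberts
\cite{roberts}. Garoufalidis and van der Veen \cite{gv} showed that the sequence
has an asymptotic expansion for every network, and they treated all colourings of
the tetrahedron. Their volume conjecture predicts that
$\rho(\Gamma,2)=3^{|E|}$ when $\Gamma$ has no bridge. Abdesselam
\cite{abdesselam} proved the upper bound in this conjecture, and the equality for
generalized drums. Costantino and March\'e \cite{cm} computed the generating
series of the evaluations for any connection. They also found the leading term of
the expansion, under non-degeneracy assumptions on the Euclidean configurations
associated to $(\Gamma,\gamma)$.

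These results leave open a more basic problem: for which networks is the
expansion different from zero? The evaluation is an alternating sum, and it can
vanish unexpectedly. For instance, $\langle\Gamma,2\rangle$ is proportional to a
signed count of the $3$-edge-colourings of $\Gamma$ \cite{penrose}, so it is zero
for the Petersen graph.

We solve this problem for all graphs and all colourings. A connected subgraph
$\Gamma'\subset\Gamma$, not necessarily induced, will be called \emph{central} if
all its closed paths have holonomy $\pm\Id$. Its \emph{legs} are the half-edges
at vertices of $\Gamma'$ that do not belong to edges of $\Gamma'$. We say that
$\psi$ \emph{has no parabolics} if the holonomy of every closed path in $\Gamma$
is diagonalizable. This is the case for every $\SU(2)$-connection.

\begin{thm}\label{thm:main}
Let $\gamma$ be an admissible colouring of $\Gamma$, and let $\psi$ be a
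connection with no parabolics. The following are equivalent:
\begin{enumerate}
\item[(i)] $\langle\Gamma,n\gamma,\psi\rangle\neq0$ for some $n\geq1$.
\item[(ii)] $\rho(\Gamma,\gamma,\psi)>0$.
\item[(iii)] For every central subgraph, the colour of each leg is at most the
sum of the colours of the other legs.
\end{enumerate}
For the trivial connection, {\rm(iii)} is equivalent to
 \begin{equation}\label{eqn:cut}
 \gamma_e\leq\sum_{f\in\delta-\{e\}}\gamma_f\, ,\qquad
 \text{for every edge cut $\delta$ and every $e\in\delta$.}
 \end{equation}
\end{thm}

Here an edge cut is the set of edges joining a set of vertices to its complement.
Thus the polygon inequalities are the only selection rules for $3nj$-symbols that
persist under scaling. We assume neither planarity nor the existence of a
Euclidean configuration. The theorem gives the positivity predicted by the volume
conjecture, but we do not compute the value of $\rho$, and so we do not prove that
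conjecture.

The closest antecedent of our method is the theorem of Duistermaat and van der
Kallen \cite{dvdk} on constant terms of powers of a Laurent polynomial. From them
we take the plan of continuing the generating function of the moments
$\int F^n\Omega$ up to the fibre $F=0$. Their form $\Omega$ has logarithmic poles.
Ours has double poles, and resolving the indeterminacy of $F$ can create divisors
along which $F$ vanishes and $\Omega$ has a pole. The main point is that the
indeterminacy need not be resolved (Theorem \ref{thm:moments}). We can therefore
work on a model with few boundary divisors, and on it the divisors that could
spoil the argument correspond to violations of (iii).

The same method applies to the diagonals of powers of any polynomial of degree at
most one in each variable (Theorem \ref{thm:diagonal}). From this we deduce that
(\ref{eqn:cut}) also governs the networks of symmetric powers for $\Sp(2N,\CC)$,
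for all $N\geq1$ (Corollary \ref{cor:sp}).

\section{Moments of rational functions}\label{sec:moments}

This section contains the general non-vanishing criterion and the standard tools
that we need. Homology is taken with rational coefficients.

\subsection{Semialgebraic sets}
We use the following facts.
\begin{itemize}
\item Excision holds for a locally compact semialgebraic set written as the union
of two closed semialgebraic subsets. If $K$ is compact and semialgebraic, and
$g:K\to[0,\infty)$ is continuous and semialgebraic, then
$g^{-1}(0)\subset g^{-1}([0,\delta])$ is a homotopy equivalence for small
$\delta>0$. See \cite[Chapter 9]{bcr}.
\item A compact semialgebraic set has a triangulation whose closed simplices are
parametrized by $C^1$ maps \cite{os}. Hence every homology class of a
semialgebraic set is represented by a $C^1$ cycle lying in that set.
\item A regular function on a complex algebraic variety is a locally trivial
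topological fibration over the complement of a finite subset of $\CC$
\cite[Corollaire 5.1]{verdier}.
\end{itemize}

\subsection{Fibrations}
Let $X$ be a smooth connected complex projective variety of dimension $d$. Let
$F\neq0$ be a rational function on $X$, and let $Z$ be the support of its divisor
of zeros. Let $D$ be a reduced divisor such that
 \begin{equation}\label{eqn:hyp}
 \begin{gathered}
 \text{$F$ is regular on $V=X-D$, the divisor $D\cup Z$ has normal crossings,}\\
 \text{and $D$, $Z$ have no common component.}
 \end{gathered}
 \end{equation}
We allow $D$ and $Z$ to meet, so $F$ may have points of indeterminacy on $X$. All
preimages under $F$ are taken in $V$.

\begin{lem}\label{lem:disc}
Suppose that $F$ is non-constant. Let $\Delta\subset\CC$ be a sufficiently small
closed disc centred at $0$, and let $\Delta^-\subset\Delta$ be any closed
half-disc. Then $H_*(F^{-1}(\Delta),F^{-1}(\Delta^-))=0$.
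\end{lem}

\begin{proof}
We construct a flow that contracts $F$ radially and keeps away from $D$. Let
$\nu:X\to[0,\infty)$ be the squared norm of the canonical section of
$\mathcal{O}(D)$ for a smooth hermitian metric.

Around $p\in Z$, choose coordinates centred at $p$ in which $D\cup Z$ is a union
of coordinate hyperplanes, $F=\prod x_j^{m_j}$, and $m_1>0$. (A unit can be
absorbed into $x_1$.) Let $E_j$ be the real vector field generating
$x_j\mapsto e^\tau x_j$, $\tau\in\mathbb{R}$. Then $\xi_0=-E_1/m_1$ satisfies
$\xi_0F=-F$. There are two cases.
\begin{itemize}
\item $p\notin D$. We put $\xi_p=\xi_0$, on a neighbourhood of $p$ whose closure
does not meet $D$.
\item $p\in D$. Then $\nu=g\prod_{j\in J}|x_j|^2$ with $g$ smooth and positive.
By (\ref{eqn:hyp}) we have $1\notin J$, and we may assume that $2\in J$. The field
$\eta=E_2-(m_2/m_1)E_1$ satisfies $\eta F=0$. The functions $\xi_0\log\nu$ and
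$\eta\log\nu$ are smooth, and the second takes the value $2$ at $p$. On a small
neighbourhood of $p$ we put
 $$
 \xi_p=\xi_0-\frac{\xi_0\log\nu}{\eta\log\nu}\,\eta .
 $$
Then $\xi_pF=-F$ and $\xi_p\nu=0$.
\end{itemize}
Cover $Z$ by finitely many of these neighbourhoods, and let $W$ be their union. A
partition of unity gives a field $\xi$ on $W\cap V$ and a constant $c>0$ such that
$\xi F=-F$, and $\xi\nu=0$ wherever $\nu<c$. The function $1/F$ is regular on
$X-Z$, so it is bounded on the compact set $X-W$. Therefore
$F^{-1}(\Delta)\subset W$ if $\Delta$ is small.

Now take a relative cycle of $(F^{-1}(\Delta),F^{-1}(\Delta^-))$, and choose
$c'\in(0,c)$ with $\nu\geq c'$ on its support. The set
$\{\nu\geq c'\}\cap F^{-1}(\Delta)$ is compact, and forward trajectories of $\xi$
cannot leave it. So the flow is defined on it for all $\tau\geq0$. The flow
multiplies $F$ by $e^{-\tau}$, and hence preserves $F^{-1}(\Delta^-)$. Let
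$K\subset F^{-1}(\Delta)$ be a compact semialgebraic set containing this compact
set, and put
 $$
 K_\delta=K\cap\{|F|\leq\delta\},\qquad K_\delta^-=K_\delta\cap F^{-1}(\Delta^-).
 $$
Our class comes from $H_*(K_\delta,K_\delta^-)$ for every $\delta>0$. For small
$\delta$, the inclusions of $K\cap F^{-1}(0)$ in $K_\delta$ and in $K_\delta^-$
are both homotopy equivalences. So this group is zero.
\end{proof}

\begin{thm}\label{thm:moments}
Assume {\rm(\ref{eqn:hyp})}. Let $\Omega$ be a regular $d$-form on $V$, and let
$C\in H_d(V)$ satisfy $\int_C\Omega\neq0$. Then
 $$
 \limsup_{n\to\infty}\Big|\int_CF^n\,\Omega\Big|^{1/n}>0 .
 $$
\end{thm}

\begin{proof}
We may assume that $F$ is non-constant. Suppose that the limit is zero. Then
 $$
 G(t)=\sum_{n\geq0}t^{-n}\int_CF^n\,\Omega
 $$
is holomorphic on $\PP^1-\{0\}$, and $G(\infty)\neq0$. We shall see that
$G(t)\to0$ as $t\to0$, which contradicts Liouville's theorem.

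Let $A\subset\CC$ be a finite set containing $0$, outside which $F:V\to\CC$ is a
locally trivial fibration. Fix $\theta$ different from the arguments of the
non-zero points of $A$. Consider the union of an open half-disc and an open
half-strip,
 $$
 \Sigma=\{t\mid \re(te^{-i\theta})>0,\ |t|<r\}\cup
 \{t\mid \re(te^{-i\theta})>0,\ |\im(te^{-i\theta})|<r/4\}.
 $$
Take $r$ so small that $\overline\Sigma\cap A=\{0\}$ and Lemma \ref{lem:disc}
applies to the disc $\Delta$ of radius $r/2$. Put $B=\CC-\Sigma$.

The closure $R$ of $\Sigma-\Delta$ is homeomorphic to a closed half-plane, and
$R\cap(B\cup\Delta)=\partial R$. The fibration is trivial over $R$, so excision
gives
 $$
 H_*(V,F^{-1}(B\cup\Delta))=H_*(F^{-1}(R),F^{-1}(\partial R))=0 .
 $$
Since $B\cap\Delta$ is a closed half-disc, excision and Lemma \ref{lem:disc} give
 $$
 H_*(F^{-1}(B\cup\Delta),F^{-1}(B))=H_*(F^{-1}(\Delta),F^{-1}(B\cap\Delta))=0 .
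 $$
Hence $C$ is represented by a $C^1$ cycle $C'$ with $F(C')\cap\Sigma=\emptyset$.
The forms $F^n\Omega$ are closed on $V$. Therefore
 $$
 G(t)=\int_{C'}\frac{t}{t-F}\,\Omega
 $$
for large $t\in\Sigma$, and then for all $t\in\Sigma$ by analytic continuation.

If $|t|\leq r/2$ and $|\arg t-\theta|\leq5\pi/12$, the distance from $t$ to $B$ is
at least $|t|/4$, so $|t/(t-F)|\leq4$ on $C'$. By dominated convergence, as
$t\to0$ in this sector, $G(t)$ tends to the integral of $\Omega$ over the part of
$C'$ where $F=0$. This integral is zero. Indeed, $Z$ is locally a union of
hyperplanes $x_j=0$. For a $C^1$ simplex $\sigma$, the differential of
$x_j\circ\sigma$ vanishes almost everywhere on the zero set of $x_j\circ\sigma$,
and hence so does $\sigma^*\Omega$.

Three such sectors cover all directions at $0$, and the proof is complete.
\end{proof}

\subsection{Building sets}
Consider a finite family of smooth hypersurfaces in a smooth projective variety
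$M$. Assume that it is \emph{locally linear}, that is, around each point there are
holomorphic coordinates in which the hypersurfaces through that point are
hyperplanes. A \emph{stratum} is a connected component of an intersection of one
or more of the hypersurfaces. A set $\mathcal{G}$ of strata is a \emph{building
set} if every stratum is locally the transversal intersection of the minimal
members of $\mathcal{G}$ containing it.

\begin{prop}[De Concini--Procesi \cite{dcp}; see also \cite{li}]\label{prop:dcp}
Blow up the strict transforms of the members of a building set $\mathcal{G}$ in
order of increasing dimension. This gives a birational morphism $\pi:X\to M$ with
$X$ smooth and projective. The preimage of the union of the hypersurfaces is a
normal crossing divisor, with one component $D_Y$ for each $Y\in\mathcal{G}$.
\end{prop}

The assertions of smoothness and normal crossings are local on $M$, so they follow
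from the case of linear arrangements treated in \cite{dcp}. No centre preceding
$Y$ contains the generic point of $Y$. Hence the order of a function along $D_Y$
is its multiplicity along $Y$, and the Jacobian of $\pi$ has order $\codim Y-1$
along $D_Y$.

\section{Spectral radius of spin networks}\label{sec:spin}

We now prove Theorem \ref{thm:main}. The first step is the usual expression of the
evaluation by coherent states (compare \cite{roberts,cm}). Put $M=(\PP^1)^H$.
Since $a_{hk}+a_{hl}=\gamma_h$, the formulas
 $$
 F=\frac{\prod_{(h,k)}[z_h,z_k]^{a_{hk}}}{\prod_{e=(h,h')}[\psi_ez_h,z_{h'}]^{\gamma_e}}\, ,
 \qquad
 \Omega=\bigwedge_{e=(h,h')}\frac{[z_h,dz_h]\wedge[z_{h'},dz_{h'}]}{[\psi_ez_h,z_{h'}]^2}
 $$
define a non-zero rational function and a rational form of top degree on $M$. Both
are regular on the open set $M^0$ where all $[\psi_ez_h,z_{h'}]\neq0$.

For $z\in\CC^2$ write $z^*=(-\bar z_2,\bar z_1)$, so that $[z,z^*]=|z|^2$. The
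equations $z_{h'}=\psi_ez_h^*$ define a compact submanifold $C\cong(\PP^1)^E$ of
$M^0$.

\begin{lem}\label{lem:integral}
We have $\int_C\Omega\neq0$, and
 $$
 \langle\Gamma,n\gamma,\psi\rangle=c_n\,\frac{\int_CF^n\,\Omega}{\int_C\Omega}\, ,
 \qquad c_n=\frac{\prod_e(n\gamma_e+1)!}{\prod_{(h,k)}(na_{hk})!}\, .
 $$
Moreover $c_n^{1/n}$ has a finite positive limit.
\end{lem}

\begin{proof}
In an affine coordinate $x$, each factor of $\Omega$ restricts on $C$ to
$\pm dx\wedge d\bar x/(1+|x|^2)^2$. So $\Omega|_C$ is a non-zero multiple of the
product of the round area forms.

Let $f,g$ be binary forms of degree $m$, and let $\mu$ be the invariant
probability measure on the unit sphere $S^3\subset\CC^2$. Then
 $$
 \frac{[\partial_z,\partial_w]^m}{m!}\,f(z)g(w)=(m+1)!\int_{S^3}f(z)g(z^*)\,d\mu .
 $$
Indeed, both sides are $\SU(2)$-invariant bilinear forms on an irreducible
representation, and both take the value $m!$ for $f=z_1^m$, $g=w_2^m$. Apply this
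to each edge in (\ref{eqn:eval}). The denominator of $F$ equals $1$ when
$|z_h|=1$ and $z_{h'}=\psi_ez_h^*$, and the formula follows. The last assertion
follows from Stirling's formula, because $\sum\gamma_e=\sum a_{hk}$.
\end{proof}

Let $T$ be the graph with vertex set $H$ whose edges are the angles and the edges
of $\Gamma$. We call the edges of $T$ \emph{links}. Each link defines a smooth
hypersurface of $M$, given by $[z_h,z_k]=0$ for an angle and by
$[\psi_ez_h,z_{h'}]=0$ for an edge. We extend $\psi$ to $T$ by the identity on
angles. The hypersurface of a link then says that the points of $\PP^1$ at its two
ends correspond under parallel transport.

\begin{lem}\label{lem:linear}
If $\psi$ has no parabolics, this family of hypersurfaces is locally linear.
\end{lem}

\begin{proof}
Let $p\in M$, and let $T_p$ consist of all vertices of $T$ and the links whose
hypersurfaces contain $p$. Choose a vertex $h$ in a component of $T_p$. The closed
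paths at $h$ in this component give a group of M\"obius transformations fixing
$p_h$, that is, a group of affine maps of $\PP^1-\{p_h\}$. It contains no
non-trivial translation. So it is abelian, and it has a second fixed point.

Take a coordinate $x_h$ on $\PP^1$ with a zero at $p_h$ and a pole at this second
point. Transport it to the other vertices of the component along a spanning tree,
and do the same in every component. Each hypersurface through $p$ now has an
equation $x_k=\lambda x_l$, with $\lambda\in\CC^*$.
\end{proof}

For a stratum $Y$, let $T_Y\subset T$ be formed by the links whose hypersurfaces
contain $Y$, together with their ends. Let $\mathcal{G}$ be the set of strata for
which $T_Y$ is connected.

This is a building set. The components of $T_Y$ involve disjoint sets of
coordinates, so they define members of $\mathcal{G}$ that locally meet
transversally in $Y$. If $Y'\in\mathcal{G}$ contains $Y$, then $T_{Y'}$ lies in
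one component of $T_Y$, and so $Y'$ contains one of these members.

Let $\pi:X\to M$ be the model given by Proposition \ref{prop:dcp}. We write $F$
and $\Omega$ also for their pull-backs to $X$, whose zeros and poles lie on the
divisors $D_Y$. We are going to show that condition (iii) implies
 \begin{equation}\label{eqn:goal}
 \ord_{D_Y}\Omega<0\ \Longrightarrow\ \ord_{D_Y}F\leq0,\qquad Y\in\mathcal{G}.
 \end{equation}

Fix $Y\in\mathcal{G}$, and let $S\subset H$ be the vertex set of $T_Y$. Call
$h\in S$ \emph{free} if the edge of $\Gamma$ containing $h$ is not a link of
$T_Y$. Let $u$ be the number of free half-edges. Then $T_Y$ contains $(|S|-u)/2$
edges of $\Gamma$, and each contributes a double pole to $\Omega$. Hence
 \begin{equation}\label{eqn:ordOmega}
 \ord_{D_Y}\Omega=\codim Y-1-(|S|-u).
 \end{equation}
For $h\in S$, let $b_h\geq0$ be the sum of the $a_{hk}$ over the angles at $h$
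that are not in $T_Y$. The sum of $a_{hk}$ over the angles in $T_Y$ equals
$\frac12\sum_{h\in S}(\gamma_h-b_h)$. Subtracting the colours of the edges in
$T_Y$, we get
 \begin{equation}\label{eqn:ordF}
 2\ord_{D_Y}F=\sum_{h\text{ free}}\gamma_h-\sum_{h\in S}b_h\, .
 \end{equation}
In particular, (\ref{eqn:goal}) holds if $u=0$.

We have $Y=Y_S\times(\PP^1)^{H-S}$. As $T_Y$ is connected, any one coordinate on
$Y_S$ determines the others. So $Y_S$ is a point, or a curve that projects
isomorphically to each factor of $(\PP^1)^S$. We treat the two cases in turn.

\subsection{Points}\label{subsec:points}
If $Y_S$ is a point, then $\codim Y=|S|$, and (\ref{eqn:ordOmega}) gives
$\ord_{D_Y}\Omega=u-1$. This is negative only for $u=0$, so (\ref{eqn:goal})
holds.

\subsection{Curves}\label{subsec:curves}
If $Y_S$ is a curve, then $\codim Y=|S|-1$ and $\ord_{D_Y}\Omega=u-2$. It remains
to consider $u=1$. Let $h_0$ be the free half-edge. The holonomy of a closed path
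in $T_Y$ fixes every point of $\PP^1$, so it is $\pm\Id$.

Call a half-edge \emph{active} if it belongs to an angle of $T_Y$. The half-edge
$h_0$ is active, since it lies on some link of $T_Y$ and is free. If two angles at
a vertex of $\Gamma$ are in $T_Y$, then so is the third. Thus each vertex has
zero, one or three angles in $T_Y$.

Define a subgraph $\Gamma'\subset\Gamma$ as follows. Its vertices are those with
an angle in $T_Y$, and its edges are the edges in $T_Y$ with two active halves. It
is obtained from $T_Y$ by deleting the inactive elements of $S$, which are leaves,
and contracting the angles. So $\Gamma'$ is connected and central. One of its legs
is $h_0$. Any other leg $l$ is of one of two types.
\begin{itemize}
\item $l$ is inactive. Then the other two half-edges $h,k$ at its vertex form the
only angle of $T_Y$ there, and
 $$
 b_h+b_k=a_{hl}+a_{kl}=\gamma_l\, .
 $$
\item $l$ is active. It is not free, so its edge is in $T_Y$. This edge is not in
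$\Gamma'$, so its other half $l'\in S$ is inactive, and
 $$
 b_{l'}=\gamma_{l'}=\gamma_l\, .
 $$
\end{itemize}
No term $b_h$ is used for two different legs. So (\ref{eqn:ordF}) gives
 $$
 2\ord_{D_Y}F\leq\gamma_{h_0}-\sum_{\text{legs }l\neq h_0}\gamma_l\, .
 $$
By (iii), the right-hand side is at most zero. This proves (\ref{eqn:goal}).

\subsection{Final result}\label{subsec:final}
Assume (iii). Let $D$ be the union of the divisors $D_Y$ along which $F$ or
$\Omega$ has a pole. By (\ref{eqn:goal}), none of them is a zero of $F$. So
(\ref{eqn:hyp}) holds, $\Omega$ is regular on $V=X-D$, and
$\pi^{-1}(M^0)\subset V$. The map $\pi^{-1}(M^0)\to M^0$ is a proper map of degree
one between oriented manifolds, so it is surjective on homology by Poincar\'e
duality. Lift the class of $C$ to $V$. Then Theorem \ref{thm:moments} and Lemma
\ref{lem:integral} give (ii).

Clearly (ii) implies (i). To see that (i) implies (iii), let $\Gamma'$ be a
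central subgraph. The evaluation is unchanged by gauge transformations, because
the brackets in (\ref{eqn:eval}) are $\SL(2,\CC)$-invariant. So we may assume that
$\psi_e=\pm\Id$ on the edges of $\Gamma'$. Apply the operators of these edges to
the factors coming from the vertices of $\Gamma'$. For the colouring $n\gamma$,
the result is an invariant polynomial in the variables of the legs, of degree
$n\gamma_l$ in $z_l$. If $\langle\Gamma,n\gamma,\psi\rangle\neq0$, this polynomial
is non-zero. By the first fundamental theorem of invariant theory, it is a linear
combination of products of brackets $[z_l,z_{l'}]$ with $l\neq l'$. In such a
product, the degree in one variable is at most the sum of the other degrees. This
is (iii).

Finally let $\psi$ be trivial, so that every connected subgraph is central. Its
legs consist of one half of each edge of the cut defined by its vertex set, and of
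both halves of some further edges. The inequality for a leg of the second kind is
automatic. So (\ref{eqn:cut}) implies (iii). Conversely, let $e$ lie in a cut
$\delta$. In the subgraph induced on one side of $\delta$, take the component that
meets $e$. Its legs are halves of distinct edges of $\delta$, so (iii) implies
(\ref{eqn:cut}). This completes the proof of Theorem \ref{thm:main}. \qed

\section{Diagonals for multiaffine polynomials}\label{sec:diagonal}

A polynomial $P\in\CC[x_1,\ldots,x_m]$ is \emph{multiaffine} if it has degree at
most one in each variable. Its \emph{support} is the set of exponents $c$ for
which the coefficient of $x^c$ is non-zero. Write
$\omega=d\log x_1\wedge\cdots\wedge d\log x_m$.

\begin{lem}\label{lem:dlog}
Let $P$ be multiaffine, and let $c$ be in its support. Then $x^c\omega/P$ is a
constant multiple of $d\log y_1\wedge\cdots\wedge d\log y_m$, for some rational
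functions $y_1,\ldots,y_m$.
\end{lem}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Write $P=P_0+x_mP_1$, where
$P_0,P_1$ do not involve $x_m$. Modulo $dx_1,\ldots,dx_{m-1}$, we have
 $$
 \frac{P_0}{P}\,d\log x_m=d\log\frac{x_m}{P}\, ,\qquad
 \frac{x_mP_1}{P}\,d\log x_m=d\log P .
 $$
If $c=(c',j)$, then $c'$ is in the support of $P_j$. Therefore
 $$
 \frac{x^c\omega}{P}=\frac{x^{c'}\,d\log x_1\wedge\cdots\wedge d\log x_{m-1}}{P_j}\wedge d\log y_m\, ,
 $$
with $y_m=x_m/P$ if $j=0$, and $y_m=P$ if $j=1$.
\end{proof}

\begin{thm}\label{thm:diagonal}
Let $P$ be multiaffine with $P(0)=1$. Let $\alpha\in\QQ-\ZZ_{\geq0}$, and let
$\gamma\in\ZZ_{\geq0}^m$ be non-zero. If $\gamma$ lies in the convex cone spanned
by the support of $P$, then the coefficient of $x^{n\gamma}$ in $P^\alpha$ is
non-zero for infinitely many $n$. Otherwise it is zero for all $n\geq1$.
\end{thm}

\begin{proof}
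The last assertion is clear from the binomial series. Assume that $\gamma$ lies in
the cone, and let $w$ be the denominator of $\alpha$.

Suppose first that $-1\leq\alpha<0$. Consider the \'etale cover $y^w=P$ of
$\{x\in(\CC^*)^m\mid P\neq0\}$, on which $P^\alpha=y^{w\alpha}$ is a regular
function. Lift a small torus $|x_i|=r$ to a cycle $C$ of the cover, using the
branch with $y(0)=1$. Let $U$ be the component containing $C$, and let $X$ be a
smooth projective compactification of $U$ with normal crossing boundary. Put
$F=x^{-\gamma}$ and $\Omega=P^\alpha\omega$. Then $(2\pi i)^{-m}\int_CF^n\Omega$
is the coefficient in the statement, and it equals $1$ for $n=0$.

Take a component of the boundary along which $F$ vanishes, and let $\ord$ denote
the order along it. As $\ord x^\gamma<0$, there is $c$ in the support with
$\ord x^c<0$. A product of logarithmic differentials has at most simple poles. So
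$\ord\omega\geq-1$, and Lemma \ref{lem:dlog} gives $\ord(\omega/P)\geq0$. Hence
 $$
 \ord\Omega=(1+\alpha)\ord\omega-\alpha\ord(\omega/P)>-1 .
 $$
This order is an integer, so $\Omega$ has no pole there. We can therefore apply
Theorem \ref{thm:moments}, taking for $D$ the union of the other boundary
components. This proves the case $-1\leq\alpha<0$.

For general $\alpha$ we use the standard reduction behind Lucas congruences for
diagonals (see \cite{ry}). Let $\beta\in[-1,0)$ be congruent to $\alpha$ modulo
$\ZZ$. By the first case, there is $n\geq1$ such that the coefficient $b$ of
$x^{n\gamma}$ in $P^\beta$ is non-zero. Let $R\subset\CC$ be the ring generated by
$1/w$, $1/b$ and the coefficients of $P$. It contains the coefficients of
$P^\alpha$ and $P^\beta$. Being finitely generated, it has a residue field of
characteristic $p$ for every large prime $p$.

Take a large prime $p\equiv1\pmod w$. Then $k=\alpha-p\beta$ is an integer, and
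$0\leq k<p$. (If $\beta=-1$, this uses that $\alpha$ is negative.) Over the
residue field, in the identity
 $$
 P^\alpha=P^k\,(P^\beta)^p ,
 $$
the second factor is a series in $x_1^p,\ldots,x_m^p$. The first has constant term
$1$ and degree less than $p$ in each variable. So the coefficient of
$x^{pn\gamma}$ in $P^\alpha$ reduces to $b^p\neq0$. There are infinitely many such
primes.
\end{proof}

\section{Symplectic spin networks}\label{sec:sp}

Let $N\geq1$. Define $\langle\Gamma,\gamma\rangle_N$ by (\ref{eqn:eval}) with
trivial connection, where now $z_h\in\CC^{2N}$ and $[z,w]=z^tJw$ is the standard
symplectic form. This is the network in which the edge $e$ carries the
$\gamma_e$-th symmetric power of the standard representation of $\Sp(2N,\CC)$.

We need the generating series of these numbers. It goes back to Westbury
\cite{westbury}, and non-planar graphs are treated in \cite{gv,cm}. We include the
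Gaussian computation.

\begin{prop}\label{prop:series}
We have $\sum_\gamma\langle\Gamma,\gamma\rangle_N\,x^\gamma=P_\Gamma^{-2N}$, where
the sum is over the admissible colourings and
 $$
 P_\Gamma=1+\sum_{c}\pm\prod_{e\in c}x_e\, .
 $$
Here $c$ runs over the non-empty disjoint unions of cycles of $\Gamma$.
\end{prop}

\begin{proof}
Define skew-symmetric $H\times H$ matrices $A,B$ by $A_{hk}=1$ for each ordered
angle $(h,k)$, and $B_{hh'}=x_e$ for each edge $e=(h,h')$. The entries not
determined by these rules are zero. Expanding the exponentials, we see that the
series is the left-hand side of the formal Gaussian identity
 $$
 \exp\big(\tfrac12\partial^t(B\otimes J)\partial\big)\,
 \exp\big(\tfrac12z^t(A\otimes J)z\big)\Big|_{z=0}
 =\det\big(\Id-(B\otimes J)(A\otimes J)\big)^{-1/2}.
 $$
The right-hand side is $\det(\Id+BA)^{-N}$. The minor summation formula for
Pfaffians gives
 $$
 \det(\Id+BA)=\Big(\sum_{S\subset H,\ |S|\text{ even}}(-1)^{|S|/2}\Pf(A_S)\Pf(B_S)\Big)^2 .
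 $$
A term is non-zero exactly when $S$ is a union of edges with zero or two
half-edges at each vertex. These edges form a disjoint union of cycles $c$, and
the term is $\pm\prod_{e\in c}x_e$.
\end{proof}

\begin{cor}\label{cor:sp}
Let $\gamma$ be admissible and $N\geq1$. If {\rm(\ref{eqn:cut})} holds, then
$\langle\Gamma,n\gamma\rangle_N\neq0$ for infinitely many $n$. Otherwise
$\langle\Gamma,n\gamma\rangle_N=0$ for all $n\geq1$.
\end{cor}

\begin{proof}
The case $\gamma=0$ is trivial. The polynomial $P_\Gamma$ is multiaffine, and its
support spans the same cone as the cycles of $\Gamma$. By Seymour's theorem
\cite{seymour}, a non-negative function on $E$ lies in this cone if and only if it
satisfies (\ref{eqn:cut}). Now apply Theorem \ref{thm:diagonal} with
$\alpha=-2N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abdesselam} A. Abdesselam, \emph{On the volume conjecture for classical
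spin networks}, J. Knot Theory Ramifications 21 (2012), 1250022.

\bibitem{bcr} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry},
Springer, 1998.

\bibitem{cm} F. Costantino and J. March\'e, \emph{Generating series and
asymptotics of classical spin networks}, J. Eur. Math. Soc. 17 (2015), 2417--2452.

\bibitem{dcp} C. De Concini and C. Procesi, \emph{Wonderful models of subspace
arrangements}, Selecta Math. (N.S.) 1 (1995), 459--494.

\bibitem{dvdk} J. J. Duistermaat and W. van der Kallen, \emph{Constant terms in
powers of a Laurent polynomial}, Indag. Math. (N.S.) 9 (1998), 221--231.

\bibitem{gv} S. Garoufalidis and R. van der Veen, \emph{Asymptotics of classical
spin networks}, with an appendix by D. Zagier, Geom. Topol. 17 (2013), 1--37.

\bibitem{li} L. Li, \emph{Wonderful compactification of an arrangement of
subvarieties}, Michigan Math. J. 58 (2009), 535--563.

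\bibitem{os} T. Ohmoto and M. Shiota, \emph{$C^1$-triangulations of semialgebraic
sets}, J. Topol. 10 (2017), 765--775.

\bibitem{penrose} R. Penrose, \emph{Applications of negative dimensional tensors},
in: Combinatorial Mathematics and its Applications, Academic Press, 1971, 221--244.

\bibitem{roberts} J. Roberts, \emph{Classical $6j$-symbols and the tetrahedron},
Geom. Topol. 3 (1999), 21--66.

\bibitem{ry} E. Rowland and R. Yassawi, \emph{Automatic congruences for diagonals
of rational functions}, J. Th\'eor. Nombres Bordeaux 27 (2015), 245--288.

\bibitem{seymour} P. D. Seymour, \emph{Sums of circuits}, in: Graph Theory and
Related Topics, Academic Press, 1979, 341--355.

\bibitem{verdier} J.-L. Verdier, \emph{Stratifications de Whitney et th\'eor\`eme
de Bertini--Sard}, Invent. Math. 36 (1976), 295--312.

\bibitem{westbury} B. W. Westbury, \emph{A generating function for spin network
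evaluations}, in: Knot Theory (Warsaw, 1995), Banach Center Publ. 42, 1998,
447--456.

\end{thebibliography}

\end{document}
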